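\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{titlepage}
\begin{center}
{\Large \bf Generic local interactions and the lifetime of the classical limit}

\vskip 0.3in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Banks argued that interference between macroscopically different states of a
local quantum system is exponentially small in the volume $V$, and stays small
for times exponential in $V$. I show that this fails for some gapped
Hamiltonians, and prove it for generic ones. Add arbitrarily weak static
disorder to the couplings of any finite range spin Hamiltonian, and fix any two
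states in which the average of a local field lies in separated ranges. Except
for an exponentially small fraction of samples, the matrix elements between
these states of all operators of up to $\kappa V$ bodies are below $e^{-bV}$ at
{\it every} time up to $e^{bV}$. A mean square bound of the same form holds for
experiments of unlimited duration on a finite fraction of the system. The states
may be arbitrarily entangled and may have the same energy. No environment, mass
gap or ergodic hypothesis is needed.
\end{abstract}
\end{titlepage}

\section{Classical behavior in a chain of spins}

The usual explanation of why a cat is never seen in a superposition appeals to
an environment, which carries off the relative phase of the two branches. Banks
\cite{banks} proposed that a macroscopic body needs no such help. He considered
a local theory with a mass gap, in a volume $V$ measured in microscopic units.
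His pointer states $|\Phi\rangle$ minimize the energy among states in which the
volume average of a local field has expectation value $\Phi$. He asserted that
local operators have matrix elements of order $e^{-cV}$ between states with
different $\Phi$, and that these interference terms remain small for times of
order $e^{bV}$.

The second assertion is the one that matters for measurement theory. The
argument offered for it counts the powers of the Hamiltonian needed to link two
sectors.\footnote{A later version \cite{banks2} adds a heuristic appeal to
recurrence times.} But of order $V$ powers can suffice, and they can become
important after a time polynomial in $V$. I will begin with an example in which
this happens.

Take $V$ qubits in a row, with $\sigma^-=|0\rangle\langle1|$,
$n=|1\rangle\langle1|$ and $\sigma^z=1-2n$. Let
\begin{equation}
H_0=\sum_{j=1}^V n_j+\sum_{j=1}^{V-1}\frac{\sqrt{j(V-j)}}{2V}
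\left(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^+\right),
\qquad A=\sum_{j=1}^V\sigma^x_j .
\end{equation}
The hopping amplitudes are those of the state transfer chain of \cite{cdel}. In
terms of the fermions $c_j=\sigma^z_1\cdots\sigma^z_{j-1}\sigma_j^-$ the
Hamiltonian is free. Its one particle matrix is $1+S_x/V$, where $S_x$ is the
spin matrix of dimension $V$. The ground state is therefore unique and the gap
exceeds $1/2$. A rotation by $\pi$ exchanges the highest and lowest weights, so
at time $t=\pi V$ the Heisenberg operator $\sigma_1^-(t)=c_1(t)$ equals $c_V$, up
to a phase.

Let $|\Phi\rangle$ be a ground state of $H_0-\lambda A$, with $\lambda\geq4$. It
minimizes $\langle H_0\rangle$ at its own value of $\Phi=\langle A\rangle/V$.
Resetting spin $j$ to $\sigma_j^x=1$ raises $\langle H_0\rangle$ by at most $2$,
and lowers $-\lambda\langle A\rangle$ by $\lambda(1-\langle\sigma_j^x\rangle)$.
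Hence $\langle\sigma^x_j\rangle\geq1/2$ for all $j$. The parity
$\Pi=\prod_j\sigma^z_j$ commutes with $H_0$ and reverses $A$, so we may take
$|{-\Phi}\rangle=\Pi|\Phi\rangle$. Since $\Pi c_V=\sigma_V^-$,
\begin{equation}\label{revival}
\left|\langle-\Phi|\sigma_1^-(\pi V)|\Phi\rangle\right|
=\left|\langle\Phi|\sigma_V^-|\Phi\rangle\right|\geq\tfrac14 .
\end{equation}
A measurement of one spin, after a time linear in $V$, distinguishes a
superposition of these states from their mixture. Winding the chain through a
box gives an example in any dimension. Locality and a gap are therefore not
enough.

The revival is finely tuned, and the purpose of this paper is to prove that all
such revivals are. Suppose each coupling has a small random part, fixed once and
for all when the sample is made. Then $H$ is about as likely as $u^\dagger Hu$,
where $u$ rotates each spin by a small angle of its own. An interference term
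thus has the form $\langle\psi|u^\dagger Bu|\phi\rangle$, where $B$ contains all
of the dynamics, for however long a time, but is independent of $u$.

In the example at $\lambda=\infty$, the two states are fully polarized along
$\pm x$ and $B$ is essentially $\prod_j\sigma^z_j$. Each misaligned spin then
contributes a factor less than one. A cleverer $B$ should not help, since no
quantum operation reverses a spin whose direction is unknown \cite{bhw}. In the
next section I will turn this picture into a proof, for every $B$, for entangled
states, and for rotations as small as we please. Section 3 applies the result to
Banks's constrained ground states.

\section{Generic lattice systems}

Let $\Lambda$ be a set of $V$ sites, each with a Hilbert space of dimension
$q\geq2$. The interactions are labeled by subsets $Z\subset\Lambda$ of at most
$k$ sites, and each site belongs to at most $D$ of them. This covers finite
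range interactions in any dimension. The Hamiltonian is
\begin{equation}
H=\sum_Z H_Z,\qquad H_Z=h_Z+\epsilon w_Z,\qquad 0<\epsilon\leq1 .
\end{equation}
The $h_Z$ are {\it arbitrary} Hermitian operators on $Z$ with $\|h_Z\|\leq1$, and
I write $H_0=\sum_Zh_Z$. The $w_Z$ are independent random Hermitian operators on
$Z$. I assume only that $w_Z$ has a probability density $\rho_{|Z|}$ with
respect to Lebesgue measure on the Hermitian matrices, and that
$\E\|w_Z\|<\infty$. For instance, $w_Z$ may be uniform in the unit ball. The
pointer observable is
\begin{equation}
A=\sum_{x\in\Lambda}a_x ,
\end{equation}
where $a_x$ is Hermitian, acts on site $x$, and has $\|a_x\|\leq1$. For
$S\subset\Lambda$, put $A_S=\sum_{x\in S}a_x$.

A {\it probe on} $R\subset\Lambda$ is a measurable rule which assigns to each
Hermitian operator $H$ an operator $K(H)$ of norm at most one, such that
\begin{equation}\label{probe}
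K(u^\dagger Hu)=u^\dagger K(H)u
\end{equation}
for every product $u$ of single site unitaries acting outside $R$. Examples are
$e^{-iHt}$, the Heisenberg operator $O(t)=e^{iHt}Oe^{-iHt}$ of any $O$ on $R$
with $\|O\|\leq1$, and any product of these.

More generally, let an experimenter alternate fixed operations on $R$ and on a
private quantum memory with periods of evolution under $H$, and finally answer
yes or no. The operator whose expectation value is the probability of yes is a
probe. The experiment may be adaptive, may last for any time, and may even
reverse the sign of $H$. The probabilities of yes in a superposition of
orthogonal states $\phi,\psi$ and in the corresponding mixture differ by at most
$|\langle\psi|K(H)|\phi\rangle|$.

\head{Theorem.} {\it There is a number $p$ with $p_0\epsilon^\gamma\leq p<1$
such that, for every probe $K$ on $R$, all vectors $\phi,\psi$ chosen
independently of the disorder, and all $|s|\leq1/10$,
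\begin{equation}\label{main}
\E\,|\langle\psi|K(H)|\phi\rangle|^2\leq
e^{16ps^2V+4p|s||R|}\;\|e^{-psA}\psi\|^2\,\|e^{psA}\phi\|^2 .
\end{equation}
Here $p_0>0$ depends only on $q,k,D$ and the densities. The exponent $\gamma$
depends only on $q$, and $\gamma=4$ for qubits.}

\medskip
Suppose now that $\phi$ and $\psi$ are unit vectors in the spectral subspaces
$A\leq\Phi V$ and $A\geq(\Phi+\delta)V$, for some $\Phi$ and $\delta>0$. They are
otherwise arbitrary. Put $b=p\delta^2/1280$, and choose $0<\kappa\leq\delta/4$
with $\kappa\log(eq^2/\kappa)\leq8b$. Define the {\it interference} at time $t$
by
\begin{equation}
\cI(t)=\sup_O|\langle\psi|O(t)|\phi\rangle| .
\end{equation}
The supremum is over all $O$ with $\|O\|\leq1$ that are sums of terms acting on
at most $\kappa V$ sites each, not necessarily contiguous.\footnote{If the states
have components of norm $\eta$ outside the two spectral subspaces, projecting
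them out changes $\cI(t)$ by at most $2\eta$.} The theorem has the following
consequences.

\begin{itemize}
\item {\it No probe sees the phase.} For any probe with $|R|<\delta V/2$,
\begin{equation}\label{one}
\E\,|\langle\psi|K(H)|\phi\rangle|^2\leq
\exp\Big[-\frac{p}{20}\Big(\delta-\frac{2|R|}{V}\Big)^2V\Big].
\end{equation}

\item {\it There is no revival for an exponentially long time.} With probability
at least $1-CVe^{-2bV}$,
\begin{equation}\label{two}
\cI(t)\leq e^{-bV}\qquad\text{for all }|t|\leq e^{bV}.
\end{equation}
The constant $C$ depends only on $D$ and the densities.

\item {\it Later revivals are exponentially rare.} Fix any $t_*$, however large.
With probability at least $1-e^{-3bV}$, the times at which $\cI(t)>e^{-bV}$ make
up at most a fraction $e^{-3bV}$ of $[0,t_*]$.
\end{itemize}

The modulus in (\ref{main}) is taken {\it before} the average. We are therefore
not describing the washing out of a phase in an ensemble. The bound (\ref{two})
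holds in an individual sample, whose state is pure and evolves unitarily.

The form of (\ref{one}) is optimal in two respects. Take qubits with
$a_x=\sigma^z_x$. Two basis states which differ in $\delta V/2$ spins can be
$\delta V$ apart in $A$, and a probe on those spins maps one to the other. So the
restriction on $|R|$ cannot be relaxed. Next take only single site terms, with
$H_0=\sum_j\sigma_j^x$, $\|w_Z\|\leq1$ and $\epsilon<2/\pi$. At time $\pi/2$ the
probability that all spins have flipped is at least $(1-\pi^2\epsilon^2/4)^V$. So
the exponent cannot grow faster than $V$.

The proof has three ingredients. The first says that, for the averages we need,
a small random rotation acts like a completely random one applied with small
probability. The second extracts independent small rotations from the disorder.
The third treats completely random rotations.

\head{Small rotations.} Let $\cF$ be the finite dimensional space of real valued
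functions on $U(q)$ that are linear combinations of monomials
$u_{ab}u_{cd}\bar u_{ef}\bar u_{gh}$. It contains the constants, because
$\Tr u^\dagger u=q$. Let $M$ be the number of distinct vectors
$e_a+e_b-e_c-e_d$ formed from the standard basis of $\mathbb{Z}^q$, and put
$\gamma=M-1$. For $q=2$ we have $M=5$. Haar measure is written $du$.

\head{Lemma 1.} {\it There are constants $n_q$ and $c_q>0$ with the following
property. For each $0<r\leq1$ there is a probability measure $\mu$ on $U(q)$ with
at most $n_q$ atoms, all satisfying $\|u-1\|\leq r$, such that
\begin{equation}\label{mix}
\int f\,d\mu=\vartheta\int f\,du+(1-\vartheta)\int f\,d\mu'
\qquad\text{for all }f\in\cF .
\end{equation}
Here $\mu'$ is some probability measure on $U(q)$, and
$c_qr^\gamma\leq\vartheta<1$.}

\medskip\noindent{\it Proof.} By Carath\'eodory's theorem, there is a random
unitary with at most $\dim\cF+1$ values which reproduces the Haar averages of
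$\cF$. Write it as $e^{iY}$, with $Y$ Hermitian and $\|Y\|\leq\pi$. Put
$N=\lceil\pi M/r\rceil$. Let $\mu$ be the law of $e^{ijY/N}$, where $j$ is
independent of $Y$ and uniform on $\{0,\dots,M-1\}$. Its atoms are within $r$ of
the identity, and there are at most $n_q=M(\dim\cF+1)$ of them.

Fix $Y$ and $f\in\cF$. Diagonalizing $Y$ shows that $y_j=f(e^{ijY/N})$ is a
linear combination of $M$ sequences $z_1^j,\dots,z_M^j$, with $|z_l|=1$. We use
an extrapolation bound of Tur\'an's type \cite{turan}. Newton's interpolation
formula reads
$$
z^N\equiv\sum_{j=0}^{M-1}d_j\prod_{l=1}^{j}(z-z_l)
\quad\Big(\text{mod }\prod_{l=1}^M(z-z_l)\Big),
$$
where $d_j$ is the sum of all $\binom Nj$ monomials of degree $N-j$ in
$z_1,\dots,z_{j+1}$. Thus $|d_j|\leq N^j$. Replace $z$ by the shift operator on
sequences. The modulus annihilates $y$, so
$$
|y_N|\leq\sum_{j=0}^{M-1}(2N)^j\max_{l<M}|y_l|
\leq2(2N)^{M-1}\sum_{l=0}^{M-1}|y_l| .
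$$
If $f\geq0$ on $U(q)$, averaging over $Y$ gives
$\int f\,d\mu\geq\vartheta\int f\,du$, with $\vartheta^{-1}=2M(2N)^{M-1}$. Since
$N\leq2\pi M/r$, we have $\vartheta\geq c_qr^\gamma$.

The functional $\ell(f)=(\int f\,d\mu-\vartheta\int f\,du)/(1-\vartheta)$ is
therefore nonnegative on nonnegative elements of $\cF$, and $\ell(1)=1$. Hence
$\ell(f)\leq\max f$ for all $f\in\cF$. By the separating hyperplane theorem,
$\ell$ belongs to the compact convex hull of the point evaluations. This defines
$\mu'$. \qed

Note that $\mu$ itself contains no large rotations. Equation (\ref{mix}) is an
identity between moments, not between measures.

\head{Rotations hidden in the disorder.} Neighboring sites share couplings, so
some care is needed to rotate them independently. The construction is a version
of the splitting method of probability theory \cite{nummelin}.

\head{Lemma 2.} {\it There is $0<r_0\leq1$, depending only on $q,k$ and the
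densities, with the following property. Let $\mu$ be the measure of Lemma 1 for
$r=r_0\epsilon$. Then $H$ can be realized as $u^\dagger H'u$, with
$u=\bigotimes_xu_x$, jointly with a random set $\Gamma$ which contains each site
independently with probability $2^{-D}$. Conditionally on $\Gamma$, $H'$ and
$(u_x)_{x\notin\Gamma}$, the unitaries $(u_x)_{x\in\Gamma}$ are independent with
law $\mu$.}

\medskip\noindent{\it Proof.} Let $\nu_Z$ be the density of $H_Z$. For each of
the at most $n_q^k$ tensor products $v$ of atoms of $\mu$ on $Z$, let $\nu_Z^v$
be the density of
$$
vH_Zv^\dagger=h_Z+\epsilon\,(vw_Zv^\dagger+\xi),\qquad
\xi=(vh_Zv^\dagger-h_Z)/\epsilon .
$$
We have $\|v-1\|\leq kr_0$ and $\|\xi\|\leq2kr_0$. Thus $\|\nu_Z^v-\nu_Z\|_1$ is
the $L^1$ distance between $\rho_{|Z|}$ and its image under a Euclidean motion.
That motion tends to the identity as $r_0\to0$, uniformly in $\epsilon$ and
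$h_Z$. Euclidean motions act continuously on $L^1$, so we can fix $r_0$ to make
all these distances at most $(2n_q)^{-k}$. Then
$$
\int\min_v\nu_Z^v\geq1-\sum_v\|\nu^v_Z-\nu_Z\|_1\geq1-2^{-k}.
$$
Multiplying this minimum by a constant, we obtain a function $m_Z\geq0$ of
integral $\theta_Z=1-2^{-|Z|}$, with $m_Z\leq\nu_Z^v$ for every $v$.

Now draw all the $u_x$ independently from $\mu$, and write
$u_Z=\bigotimes_{x\in Z}u_x$. Independently, toss $D$ fair coins at each site,
and assign a different one to each set $Z$ containing that site. Call $Z$
{\it marked} if at least one of its $|Z|$ coins shows heads. The sets are marked
independently, with probabilities $\theta_Z$. Given the coins and $u$, draw
independent operators $H'_Z$ with density
$$
\frac{m_Z}{\theta_Z}\quad\text{if $Z$ is marked},\qquad
\frac{\nu_Z^{u_Z}-m_Z}{1-\theta_Z}\quad\text{otherwise}.
$$
Given $u$ alone, the $H_Z'$ are independent with densities $\nu_Z^{u_Z}$. So the
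operators $u_Z^\dagger H'_Zu_Z$ are independent with densities $\nu_Z$. With
$H'=\sum_ZH_Z'$, the operator $u^\dagger H'u$ has the law of $H$.

Let $\Gamma$ be the set of sites all of whose $D$ coins show heads. Every $Z$
that meets $\Gamma$ is marked. Given the coins and $u$, the law of $H'$ therefore
does not depend on $(u_x)_{x\in\Gamma}$. This is the claimed conditional
independence. \qed

\head{Completely random rotations.} The next step starts from the standard
twirling computation \cite{dcel}. The exponential weights are what will make it
useful when only a sparse set of sites is rotated.

\head{Lemma 3.} {\it Let $T\subset\Lambda$, and let $u=\bigotimes_{x\in T}u_x$
with independent Haar distributed factors. For any fixed operator $B$ on
$\Lambda$ with $\|B\|\leq1$, and any $|s|\leq1/10$,}
\begin{equation}\label{haar}
\E\,|\langle\psi|u^\dagger Bu|\phi\rangle|^2\leq
\|e^{-sA_T}\psi\|^2\,\|e^{sA_T}\phi\|^2 .
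\end{equation}

\noindent{\it Proof.} Choose Hermitian matrices $P_0=1,P_1,\dots,P_{q^2-1}$ with
$\Tr P_aP_{a'}=q\delta_{aa'}$. Their tensor products on $T$ are labeled by
strings $\alpha$. Let $[S]$ be the set of strings whose nonzero entries are
exactly at $S$. Expand $B=\sum_\alpha P_\alpha B_\alpha$, where $B_\alpha$ acts
outside $T$. Then
\begin{equation}\label{bessel}
\sum_\alpha B_\alpha^\dagger B_\alpha=q^{-|T|}\Tr_TB^\dagger B\leq1 .
\end{equation}
The traceless matrices form an irreducible representation of $U(q)$ of dimension
$q^2-1$. Schur orthogonality gives
\begin{equation}\label{schur}
\E\,|\langle\psi|u^\dagger Bu|\phi\rangle|^2
=\sum_{S\subset T}(q^2-1)^{-|S|}\sum_{\alpha,\beta\in[S]}
|\langle\psi|P_\beta B_\alpha|\phi\rangle|^2 .
\end{equation}

Put $\tilde\psi=e^{-sA_T}\psi$ and $\tilde\phi=e^{sA_T}\phi$. The operator
$B_\alpha$ commutes with everything on $T$, and for $\beta\in[S]$ the operator
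$P_\beta$ commutes with $A_{T\setminus S}$. Therefore
$$
\langle\psi|P_\beta B_\alpha|\phi\rangle=\langle\chi'|P_\beta|\chi\rangle,
\qquad \chi'=e^{sA_S}\tilde\psi,\quad\chi=e^{-sA_S}B_\alpha\tilde\phi .
$$
The Hilbert--Schmidt norm is at most the trace norm, which cannot increase under
a partial trace. Parseval's identity on $S$ thus gives
\begin{align*}
\sum_{\beta\in[S]}|\langle\chi'|P_\beta|\chi\rangle|^2
&\leq q^{|S|}\,\big\|\Tr_{\Lambda\setminus S}|\chi\rangle\langle\chi'|\big\|_{\rm HS}^2
\leq q^{|S|}\|\chi'\|^2\|\chi\|^2\\
&\leq\big(qe^{4|s|}\big)^{|S|}\|\tilde\psi\|^2\|B_\alpha\tilde\phi\|^2 .
\end{align*}
Since $q/(q^2-1)\leq2/3$ and $e^{2/5}<3/2$, we have $qe^{4|s|}\leq q^2-1$. So
(\ref{schur}) is at most $\|\tilde\psi\|^2\sum_\alpha\|B_\alpha\tilde\phi\|^2$,
and (\ref{bessel}) finishes the proof. \qed

\head{Proof of the theorem.} Realize $H$ as in Lemma 2. Condition on $\Gamma$, on
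$H'$, and on all $u_x$ with $x$ outside $\Gamma\setminus R$. Let $v$ be the
product of the remaining $u_x$. Then $H=v^\dagger\tilde Hv$ with $\tilde H$
fixed. By (\ref{probe}), $K(H)=v^\dagger Bv$, where $B=K(\tilde H)$ is fixed and
has norm at most one.

As a function of each remaining $u_x$, the quantity
$|\langle\psi|v^\dagger Bv|\phi\rangle|^2$ belongs to $\cF$. Applying
(\ref{mix}) one site at a time, we may compute its average as follows. Put each
site of $\Gamma\setminus R$ into a set $T$ with probability $\vartheta$. Draw
$u_x$ from Haar measure if $x\in T$, and from $\mu'$ otherwise.

Condition on $T$ and on the rotations drawn from $\mu'$, and absorb the latter
into $B$. Lemma 3 now applies, and its right hand side depends only on $T$. When
all conditioning is removed, $T$ contains each site of $\Lambda\setminus R$
independently with probability
$$
p=2^{-D}\vartheta\geq2^{-D}c_q(r_0\epsilon)^\gamma .
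$$

It remains to average over $T$. On two copies of the system, define the
commuting Hermitian operators $\Delta_x=1\otimes a_x-a_x\otimes1$, of norm at
most $2$. The right hand side of (\ref{haar}) is the expectation value of
$\prod_{x\in T}e^{2s\Delta_x}$ in $\psi\otimes\phi$. Using $e^y-1\leq y+y^2$ for
$|y|\leq1$, we find
\begin{align*}
\E\prod_{x\in T}e^{2s\Delta_x}
&=\prod_{x\notin R}\big[1+p(e^{2s\Delta_x}-1)\big]
\leq\prod_{x\notin R}e^{2ps\Delta_x+16ps^2}\\
&\leq e^{16ps^2V+4p|s||R|}\prod_{x\in\Lambda}e^{2ps\Delta_x}.
\end{align*}
The expectation value of the last product is
$\|e^{-psA}\psi\|^2\|e^{psA}\phi\|^2$. This proves (\ref{main}). \qed

\head{Proof of the three consequences.} For $s>0$, the two squared norms in
(\ref{main}) have product at most $e^{-2ps\delta V}$. Put
$\delta'=\delta-2|R|/V\leq2$ and $s=\delta'/20$. The total exponent is
$-pV(2s\delta'-16s^2)=-0.06\,p\delta'^2V$, which gives (\ref{one}).

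In particular, for all probes with $|R|\leq\kappa V$,
\begin{equation}\label{input}
\E\,|\langle\psi|K(H)|\phi\rangle|^2\leq e^{-16bV}.
\end{equation}
The rest of the argument uses only this bound. Expand an operator $O$ in the
definition of $\cI$ in generalized Pauli strings $W$. These are unitary, and
orthonormal for the normalized trace, so the squared moduli of the coefficients
sum to at most $\|O\|^2\leq1$. Only strings acting on at most $\kappa V$ sites
occur. There are at most $(eq^2/\kappa)^{\kappa V}\leq e^{8bV}$ of these. By
Cauchy--Schwarz,
\begin{equation}\label{cs}
\cI(t)^2\leq\sum_W|\langle\psi|W(t)|\phi\rangle|^2 ,
\end{equation}
and so $\E\,\cI(t)^2\leq e^{-8bV}$ for every $t$. The expected fraction of
$[0,t_*]$ on which $\cI>e^{-bV}$ is then at most $e^{-6bV}$. Markov's inequality
gives the third consequence.

For the second, cover $|t|\leq e^{bV}$ by a grid of spacing $e^{-3bV}$, with at
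most $3e^{4bV}$ points. The probability that $\cI>\frac12e^{-bV}$ at some grid
point is at most $12e^{-2bV}$. Also $\E\|H\|=O(V)$, so
$\|H\|\leq\frac14e^{2bV}$ except with probability $O(Ve^{-2bV})$. The function
$\cI$ has Lipschitz constant $2\|H\|$. Outside these two events it therefore
differs from its value at the nearest grid point by at most $\frac12e^{-bV}$,
and (\ref{two}) follows. \qed

\section{Constrained ground states without a mass gap}

Banks's states fix only the expectation value of $A$, so they do not lie in
sharp spectral subspaces. I will now show that they nevertheless satisfy the
bounds of the last section. The hypothesis needed is the absence of a first
order transition, rather than the presence of a gap.

Write $E(G)$ for the lowest eigenvalue of $G$. The set of pairs
$(\langle A\rangle,\langle H_0\rangle)$ over unit vectors is convex, by the
Toeplitz--Hausdorff theorem. A state which minimizes $\langle H_0\rangle$ at a
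non-extreme value of $\langle A\rangle$ is therefore a ground state of
$H_0-\lambda A$ for some multiplier $\lambda$.

Consider a sequence of systems with $V\to\infty$, with $q,k,D,\epsilon$ and the
densities fixed. Assume that
$$
\cE(\lambda)=\lim E(H_0-\lambda A)/V
$$
exists for every $\lambda$. The functions on the right are $1$-Lipschitz in
$\lambda$, so the limit is unchanged if $\lambda$ is replaced by a sequence
converging to it. Call a sequence of unit vectors {\it regular} if they are
ground states of $H_0-\lambda_VA$, where $\lambda_V\to\lambda$ and $\cE$ is
differentiable at $\lambda$. By the variational principle, their field and
energy densities converge to
\begin{equation}
\Phi=-\cE'(\lambda),\qquad U=\cE(\lambda)+\lambda\Phi .
\end{equation}

Let $\phi$ and $\psi$ be regular, with data $(\lambda,\Phi,U)$ and
$(\lambda',\Phi',U')$, and suppose $\delta=\Phi'-\Phi>0$. Then there are
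$b,\kappa>0$ such that the following hold for all large $V$.

\begin{itemize}
\item For evolution under $H$, the second and third consequences in Section 2
hold as stated. In particular $\cI(0)\leq e^{-bV}$, a statement which does not
involve the disorder.

\item If $U\neq U'$, no disorder is needed. For evolution under $H_0$ itself,
$\cI(t)\leq e^{-bV}$ for {\it all} real $t$.
\end{itemize}

The example of Section 1 escapes the second statement because its two states
have equal energies. Both statements follow from an exponential weight estimate
in the manner of Combes and Thomas \cite{ct}.

\head{Lemma 4.} {\it Let $G$ and $L$ be sums of Hermitian terms on at most $k$
sites each. Suppose that, in each sum, the norms of the terms containing any one
site add up to at most $g$. Let $|s|\leq1/(4gk)$. Then any $O$ supported on $R$
satisfies
\begin{equation}\label{conj}
\|e^{sL}Oe^{-sL}\|\leq e^{4g|s||R|}\|O\| ,
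\end{equation}
and any normalized ground state $\phi$ of $G$ satisfies}
\begin{equation}\label{tail}
\log\|e^{sL}\phi\|\leq E(G)-E(G-sL)+8g^3k^2s^2V .
\end{equation}

\noindent{\it Proof.} The first bound is the familiar commutator estimate, used
for example in \cite{akl}. After $j$ commutators with $L$, each resulting term
is supported on at most $|R|+jk$ sites. The $n$-fold commutator with $O$
therefore has norm at most $\|O\|\prod_{j=0}^{n-1}2g(|R|+jk)$. Summing the
exponential series gives $\|O\|(1-2gk|s|)^{-|R|/k}$, which implies
(\ref{conj}).

For a term of $G$, the same product is at most $(2gk)^nn!$. The norms of the
terms of $G$ add up to at most $gV$. Hence
$$
\|e^{sL}Ge^{-sL}-G-s[L,G]\|\leq gV\sum_{n\geq2}(2gk|s|)^n\leq8g^3k^2s^2V .
$$
The unit vector $\chi$ proportional to $e^{sL}\phi$ is an eigenvector of
$e^{sL}Ge^{-sL}$ with eigenvalue $E(G)$. Since $[L,G]$ is anti-Hermitian, taking
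the real part of the expectation value gives
$\langle G\rangle_\chi\leq E(G)+8g^3k^2s^2V$. The variational principle gives
$$
s\langle L\rangle_\chi\leq\langle G\rangle_\chi-E(G-sL).
$$
Finally, $f(s)=\log\|e^{sL}\phi\|$ is convex, with $f(0)=0$ and
$f'(s)=\langle L\rangle_\chi$. So $f(s)\leq s\langle L\rangle_\chi$, and
(\ref{tail}) follows. \qed

To prove the first statement, take $L=A$ in (\ref{tail}). For small $\sigma>0$,
\begin{align*}
&\limsup_{V\to\infty}\frac1V\log\big(\|e^{\sigma A}\phi\|\,\|e^{-\sigma A}\psi\|\big)\\
&\qquad\leq\cE(\lambda)-\cE(\lambda+\sigma)+\cE(\lambda')-\cE(\lambda'-\sigma)+O(\sigma^2)
=-\sigma\delta+o(\sigma).
\end{align*}
Insert this in (\ref{main}), with $\sigma=ps$ and $|R|\leq\delta V/4$. The
exponent per unit volume is asymptotically at most $-\sigma\delta+o(\sigma)$,
which is negative for a small fixed $\sigma$. This gives (\ref{input}) for some
$b>0$. We choose $\kappa$ as in Section 2, and the argument there applies
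unchanged. Since $\cI(0)$ is not random and its bound holds with positive
probability, that bound holds outright.

To prove the second statement, take $L=H_0$. We have
$$
E(H_0-\lambda A-sH_0)=(1-s)\,E\Big(H_0-\frac{\lambda}{1-s}A\Big),
$$
and $\cE(\lambda)-(1-s)\cE(\lambda/(1-s))=sU+o(s)$. Since $e^{sH_0}$ commutes
with the evolution,
$$
|\langle\psi|O(t)|\phi\rangle|\leq
\|e^{-sH_0}\psi\|\,\|e^{sH_0}Oe^{-sH_0}\|\,\|e^{sH_0}\phi\| .
$$
Give $s$ the sign of $U'-U$, and let $O$ have norm one and act on at most
$\kappa V$ sites. By Lemma 4, the exponent per unit volume on the right is
asymptotically at most $-|s|(|U'-U|-4g\kappa)+o(s)$, uniformly in $t$. Fix a
small $s$, and then take $\kappa$ small enough to absorb the number of strings
in (\ref{cs}). This completes the proof.

\section{Conclusions}

That macroscopically different states behave like superselection sectors is an
old idea. Hepp \cite{hepp} made it precise for infinite systems, and Bell
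\cite{bell} objected that suitable observables still detect the interference at
any finite time. The quantitative question is how long local observables remain
blind to it. Lieb--Robinson bounds, including the recent ones with tails
exponential in the volume \cite{mylz}, give information only until a signal has
crossed the system. For states of macroscopically different energy, the bound of
Arad, Kuwahara and Landau \cite{akl} covers all times, and the second statement
of Section 3 is an application of their idea. For the static problem, a gap
gives tails of order $e^{-c\sqrt V}$ \cite{kaav}.

The closest long time results come from equilibration theory. Huang and Harrow
\cite{hh} proved that Haar random product states have exponentially small
temporal fluctuations when the energy gaps are nondegenerate. Carvalho, Correia
and de Oliveira \cite{cco} obtained exponential suppression of the contrast
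between a cat and a mixture, assuming in addition eigenstate thermalization and
typical overlaps. These are statements about infinite time averages, and they do
not exclude an early revival like (\ref{revival}). Weak random perturbations
have been used to prove thermalization \cite{roos,bertoni}, but the
perturbations there are not local. The persistence of branches in isolated
systems is also discussed in \cite{tm,sswa,pcrr}.

Two of the ideas used here have clear precedents. Ensembles of spin Hamiltonians
that are exactly invariant under local rotations appear in \cite{klw}. It is
also known that weak local noise, or the lack of a good reference frame, makes
cat states hard to certify \cite{fvd,sds}. Those results concern the state after
an average over the noise or the frame.

What is new, to my knowledge, is a bound on the interference in a single closed
system, at every time up to an exponentially long one, for arbitrary
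macroscopically distinct states and an arbitrarily weak local perturbation of
any finite range Hamiltonian. Nothing is assumed about the spectrum, and it does
not matter whether the system thermalizes or localizes. In this setting, Banks's
proposal that an apparatus serves as its own environment is a theorem.

The theorem has limits. The sites are finite dimensional, long range forces are
excluded, and every interaction term must be disordered. I do not know whether
random on-site fields alone would suffice. I have not optimized the constant
$p_0$, which is very small, so the result establishes the scaling with $V$
rather than numbers for a laboratory sample. For qubits the best rate in
(\ref{one}) lies between order $\epsilon^4$ and order $\epsilon^2$, and I have
not determined it.

Finally, the two states must be specified without detailed knowledge of the
sample. A union bound in (\ref{two}) allows them to be chosen, after $H$ is
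known, from any predetermined list of $e^{bV}$ separated pairs. It does not
cover equal energy constrained ground states of the disordered sample itself, or
branches produced by that sample's own dynamics. Those cases remain open.

\begin{thebibliography}{99}
\bibitem{banks} T.~Banks, {\it Locality and the classical limit of quantum
mechanics}, arXiv preprint, September 2008.
\bibitem{banks2} T.~Banks, {\it Locality and the classical limit of quantum
systems}, arXiv:0907.0977.
\bibitem{cdel} M.~Christandl, N.~Datta, A.~Ekert and A.~J.~Landahl, Phys. Rev.
Lett. {\bf 92}, 187902 (2004).
\bibitem{bhw} V.~Bu\v{z}ek, M.~Hillery and R.~F.~Werner, Phys. Rev. A {\bf 60},
R2626 (1999).
\bibitem{turan} P.~Tur\'an, {\it On a New Method of Analysis and Its
Applications}, Wiley (1984).
\bibitem{nummelin} E.~Nummelin, Z. Wahrsch. Verw. Gebiete {\bf 43}, 309 (1978).
\bibitem{dcel} C.~Dankert, R.~Cleve, J.~Emerson and E.~Livine, Phys. Rev. A
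{\bf 80}, 012304 (2009).
\bibitem{ct} J.~M.~Combes and L.~Thomas, Commun. Math. Phys. {\bf 34}, 251
(1973).
\bibitem{akl} I.~Arad, T.~Kuwahara and Z.~Landau, J. Stat. Mech. (2016) 033301.
\bibitem{hepp} K.~Hepp, Helv. Phys. Acta {\bf 45}, 237 (1972).
\bibitem{bell} J.~S.~Bell, Helv. Phys. Acta {\bf 48}, 93 (1975).
\bibitem{mylz} B.~T.~McDonough, C.~Yin, A.~Lucas and C.~Zhang,
{\it Lieb-Robinson bounds with exponential-in-volume tails}, arXiv:2502.02652.
\bibitem{kaav} T.~Kuwahara, I.~Arad, L.~Amico and V.~Vedral, Quantum Sci.
Technol. {\bf 2}, 015005 (2017).
\bibitem{hh} Y.~Huang and A.~W.~Harrow, {\it Instability of localization in
translation-invariant systems}, arXiv:1907.13392.
\bibitem{cco} G.~D.~Carvalho, P.~S.~Correia and T.~R.~de Oliveira,
{\it Equilibration and the eigenstate thermalization hypothesis as limits to
observing macroscopic quantum superpositions}, arXiv:2512.11522.
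\bibitem{roos} B.~Roos, S.~Sugimoto, S.~Teufel, R.~Tumulka and C.~Vogel,
{\it Macroscopic thermalization for highly degenerate Hamiltonians after slight
perturbation}, arXiv:2408.15832.
\bibitem{bertoni} C.~Bertoni, C.~Wassner, G.~Guarnieri and J.~Eisert,
{\it Typical thermalization of low-entanglement states}, arXiv:2403.18007.
\bibitem{tm} J.~K.~Taylor and I.~P.~McCulloch, {\it Wavefunction branching: when
you can't tell pure states from mixed states}, arXiv:2308.04494.
\bibitem{sswa} P.~Strasberg, J.~Schindler, J.~Wang and A.~Winter,
{\it Approximate decoherence, recoherence and records in isolated quantum
systems}, arXiv:2601.19703.
\bibitem{pcrr} S.~Pilatowsky-Cameo, J.~Cotler, D.~Ranard and C.~J.~Riedel,
{\it Emergent classicality and wavefunction branching in an isolated quantum
many-body system}, arXiv:2609.19254.
\bibitem{klw} J.~P.~Keating, N.~Linden and H.~J.~Wells, {\it Random matrices and
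quantum spin chains}, arXiv:1403.1114.
\bibitem{fvd} F.~Fr\"owis, M.~van den Nest and W.~D\"ur, {\it Certifiability
criterion for large-scale quantum systems}, arXiv:1306.0370.
\bibitem{sds} M.~Skotiniotis, W.~D\"ur and P.~Sekatski, {\it Macroscopic
superpositions require tremendous measurement devices}, arXiv:1705.07053.
\end{thebibliography}

\end{document}
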